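\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\D}{D^b}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\supp}{supp}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
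\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\M}{\mathscr{M}}

\title{A birational Torelli theorem for noncommutative minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a smooth projective variety of positive geometric genus, every semiorthogonal decomposition has exactly one factor containing the general skyscraper sheaf. The noncommutative minimal model program predicts that a suitable factor of this kind is a birational invariant. We prove, unconditionally and in every dimension, that any such factor determines the variety up to birational equivalence, provided that the variety is of general type and that the general fiber of its canonical map, taken relative to the Albanese variety, has dimension at most one. The same holds for factors that are linear over a Gorenstein canonical model. In these cases the predicted invariant is therefore complete. We also obtain a Jordan--H\"older theorem for birational types, and a converse to the minimality conjecture of Bondal and Orlov.
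\end{abstract}

\maketitle
\tableofcontents

The derived category $\D(X)$ of a smooth projective variety determines $X$ when the canonical class is ample \cite{BO}, and it determines the function field of $X$ when the canonical class is big \cite{Ka}. It is not a birational invariant, because every blowup adds semiorthogonal factors to it.

Halpern-Leistner's noncommutative minimal model program \cite{HL} proposes to discard the extra factors in a canonical way. When $p_g(X)>0$, his conjectures produce an admissible subcategory $\M_X\subset\D(X)$ that embeds in the derived category of every smooth projective birational model of $X$. This raises the question of how much of $X$ is left in $\M_X$.

The classical reconstruction arguments do not answer this question. They read the canonical ring off from the powers of the Serre functor. The Serre functor of an admissible subcategory involves a projection, and a pluricanonical form does not obviously induce a natural transformation to its powers. Nor can one compare two decompositions factor by factor, since the Jordan--H\"older property fails, even among factors that carry stability conditions \cite{BGS,HW}.

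In this note we show that, for a large class of varieties of general type, the function field survives \emph{every} semiorthogonal decomposition. We work over $\bC$. Varieties are irreducible, and functors between admissible subcategories are dg functors.

\subsection*{The main theorem}

Call an admissible subcategory $\cC\subset\D(X)$ \emph{dense} if it contains the skyscraper sheaves $\cO_x$ of all closed points in a nonempty open subset of $X$.

Suppose that $p_g(X)>0$. Kawatani and Okawa proved that in any decomposition $\D(X)=\langle\cA,\cB\rangle$, one of the two factors consists of objects supported in $\Bs|K_X|$ \cite[Thm.~1.2]{KO}. Given a longer decomposition $\langle\cC_1,\ldots,\cC_m\rangle$, let $\cC_i$ be the first factor that is not supported in $\Bs|K_X|$. Then all of the other factors are supported there, so $\cO_x\in\cC_i$ for $x\notin\Bs|K_X|$. Thus:
\begin{equation}\label{E:KO}
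\text{if $p_g(X)>0$, every decomposition of $\D(X)$ has exactly one dense factor.}
\end{equation}

Let $a:X\to\Alb(X)$ be the Albanese map, and let $V\subset\Alb(X)$ be an affine open subset meeting $a(X)$. The ratios of sections of $\omega_X$ over $a^{-1}(V)$ generate a subfield $k_{\mathrm{can}}(X)\subset\bC(X)$, which does not depend on $V$. Set
\[
\delta(X):=\operatorname{trdeg}\bigl(\bC(X)/k_{\mathrm{can}}(X)\bigr).
\]
This birational invariant is the dimension of the general fiber of $X\dashrightarrow\bP(a_*\omega_X)$. In particular, $\delta(X)\le1$ as soon as either the canonical map or the Albanese map has an image of dimension at least $\dim X-1$.

\begin{thm}\label{T:main}
Let $X$ be a smooth projective variety of general type and dimension $n$ with $p_g(X)>0$, and let $\cC\subset\D(X)$ be a dense admissible subcategory. Assume one of the following:
\begin{enumerate}[label=(\Alph*)]
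\item $\delta(X)\le1$; or
\item $\cC\otimes H\subset\cC$ for some big line bundle $H$ such that $H^0(X,\omega_X\otimes H^{-1})\ne0$.
\end{enumerate}
Let $X'$ be any smooth projective variety of dimension at most $n$, and let $\Psi:\cC\to\D(X')$ be fully faithful. Then there are a birational map $f:X\dashrightarrow X'$ and an integer $k$ such that
\[
\Psi(\cO_x)\cong\cO_{f(x)}[k]\qquad\text{for general }x\in X.
\]
\end{thm}

In case (A), nothing is assumed about $\cC$ beyond density. In both cases $\Psi$ is a functor of abstract categories, and it is not required to respect any module structure.

\subsection*{The Key Lemma}

The proof studies the objects of $\cC$ that correspond to points of $X'$. Holomorphic forms confine their supports to subvarieties of dimension $\delta(X)$. To rule out curves, we show that a curve in the support of a complex forces the complex to deform, however complicated the rest of the support may be.

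For $\cE\in\D(T\times X)$, we write $\cE_t$ for the derived restriction to $\{t\}\times X$.

\begin{lem}\label{L:key}
Let $G\in\D(X)$, and let $C$ be a one-dimensional irreducible component of $\supp G$ whose normalization $\widetilde C$ has genus $g\ge1$. There are a smooth variety $T$ of dimension $g$, a point $t_0\in T$, an object $\cE\in\D(T\times X)$, and a generically finite morphism $j:T\to\Pic^0(\widetilde C)$ such that:
\begin{enumerate}
\item $\cE_{t_0}\cong G$, and $\supp\cE_t=\supp G$ for all $t$; and
\item if $\cE_t\cong\cE_{t'}$, then $j(t)=j(t')$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite[Lem.~7.40]{Ro} we have $G\cong i_*G'$, where $i:S\hookrightarrow X$ is a closed subscheme with underlying set $\supp G$ and $G'\in\D(S)$. Choose a nonempty smooth affine open subset $C^\circ\subset C$ that is disjoint from the other components of $S$. It underlies an open subscheme $S^\circ\subset S$. Since $S^\circ$ is a nilpotent thickening of a smooth affine scheme, it admits a retraction $\rho:S^\circ\to C^\circ$.

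Put $T=(C^\circ)^g$ and fix a point $t_0=(q_1,\ldots,q_g)$. Let $\Delta$ be the divisor on $T\times C^\circ$ whose fiber over $t=(p_1,\ldots,p_g)$ is $\sum p_l-\sum q_l$. The support of $\Delta$ is a finite union of graphs of morphisms $T\to S$, so it is closed in $T\times S$. Away from this support, $(\id\times\rho)^*\cO(\Delta)$ has a canonical trivialization. We may therefore glue it to the trivial bundle on $(T\times S)\setminus\supp\Delta$. This gives a line bundle $\cL$ on $T\times S$ such that $\cL_{t_0}$ is trivial and
\[
\nu^*\cL_t\cong\cO_{\widetilde C}\Bigl(\sum p_l-\sum q_l\Bigr),
\]
where $\nu:\widetilde C\to S$ is the natural map. Define $\cE=(\id\times i)_*(\mathrm{pr}_S^*G'\otimes\cL)$. Then $\cE_t\cong i_*(G'\otimes\cL_t)$, which proves (1).

Choose a cohomology sheaf $\cH$ of $G'$ whose support contains $C$. The quotient $W$ of $\nu^*\cH$ by its torsion is a vector bundle of some rank $r>0$. Define $j(t)=\nu^*\cL_t^{\otimes r}$. This morphism is generically finite by Jacobi inversion. An isomorphism $\cE_t\cong\cE_{t'}$ induces an isomorphism $\cH\otimes\cL_t\cong\cH\otimes\cL_{t'}$, and hence $W\otimes\nu^*\cL_t\cong W\otimes\nu^*\cL_{t'}$. Taking determinants gives (2).
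\end{proof}

\subsection*{Related work and scope}

Theorem~\ref{T:main} falls short of the central predictions of \cite{HL}. It does not construct $\M_X$, and it proves neither the $D$-equivalence conjecture nor Dubrovin's conjecture. We also do not know whether the hypotheses (A) and (B) can both be dropped. The first conjecture of \cite{HL} concerns the existence of stability conditions, for which we refer to Li \cite{Li}; we will not need it.

The closest earlier result is Kawamata's theorem \cite{Ka}, which treats equivalences between whole derived categories. Constraining supports by means of canonical forms goes back to Bridgeland and Maciocia \cite{BM} and Toda \cite{Tod}. The corresponding constraints on semiorthogonal decompositions are due to Kawatani and Okawa \cite{KO}, and Pirozhkov \cite{Pi1,Pi2} has studied their interaction with maps to abelian varieties. Our use of the Nishi--Matsumura theorem follows Popa and Schnell \cite{PS}. Taking determinants on a normalized curve is a standard device, used for instance in \cite{Ka} and \cite[Lem.~3.2]{ZZ}. What is added here is the passage to arbitrary dense factors, together with Lemma~\ref{L:key}.

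\section{The birational Torelli theorem}

We keep the notation of Theorem~\ref{T:main}. The essential image $\cC'\subset\D(X')$ of $\Psi$ is admissible, because $\cC$ is smooth and proper. Let $R$ and $R'$ be the right adjoints of the inclusions of $\cC$ and $\cC'$. Composing $\Psi$ with $R$, and its inverse with $R'$, gives functors
\[
\Psi:\D(X)\to\D(X'),\qquad\Phi:\D(X')\to\D(X),\qquad\Phi\Psi\cong R.
\]
These are Fourier--Mukai functors \cite{Toe}. There is also a triangle of kernels $R\to\id\to Q$, where $Q$ is the projection to $\cC^\perp$ \cite{Ku}.

\subsection{The correspondence}

\begin{lem}\label{L:dominant}
We have $\dim X'=n$ and $p_g(X')>0$, and $\cC'$ is dense. Moreover, the support of the kernel of $\Phi$ has an irreducible component that dominates both $X$ and $X'$.
\end{lem}

\begin{proof}
The transform induced by a kernel on cohomology is compatible with composition, and it preserves the difference $p-q$ of Hodge degrees \cite[\S5.2]{Hu}. A kernel $\cK$ between two smooth projective $n$-folds $X_1$ and $X_2$ therefore induces a map $H^{n,0}(X_1)\to H^{n,0}(X_2)$.

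We claim that this map is zero unless some component of $\supp\cK$ dominates both factors. By Riemann--Roch, the Mukai vector of $\cK$ is a rational combination of classes of subvarieties of $\supp\cK$. Such a class acts as $\pi_{2*}\pi_1^*$, where $\pi_1$ and $\pi_2$ are the projections from a resolution of the subvariety. If $\pi_1$ is not dominant, then $\pi_1^*$ kills $H^{n,0}(X_1)$. If $\pi_2$ is not dominant, then $\pi_2^*$ kills $H^{0,n}(X_2)$, so the image of $\pi_{2*}$ has no component of type $(n,0)$. This proves the claim.

Since $Q(\cO_x)=0$ for general $x$, the claim shows that $Q$ acts as zero on $H^{n,0}(X)$. Hence $\Phi\Psi$ acts there as the identity, and $\Psi$ embeds the nonzero space $H^{n,0}(X)$ in $\bigoplus_{p-q=n}H^{p,q}(X')$. Because $\dim X'\le n$, this forces $\dim X'=n$ and $p_g(X')>0$. It also shows that $\Phi$ is nonzero on $H^{n,0}(X')$, so the claim provides the required component.

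That component surjects onto $X'$. Thus $\Phi(\cO_y)\ne0$ for every $y\in X'$, and $\cC'^\perp$ contains no skyscraper sheaf. By \eqref{E:KO}, $\cC'$ is dense.
\end{proof}

Choose nonempty open sets $U\subset X$ and $U'\subset X'$ whose skyscraper sheaves lie in $\cC$ and $\cC'$ respectively. For $x\in U$ and $y\in U'$, put
\[
F_x=\Psi(\cO_x),\qquad G_y=\Phi(\cO_y).
\]
The self-Ext algebra of each of these objects is an exterior algebra on $n$ generators of degree one. In particular the objects are indecomposable, so their supports are connected. The isomorphism class of $G_y$, even up to shift, determines $y$, and likewise for $F_x$.

Let $Z\subset U\times U'$ be the intersection of $U\times U'$ with the support of the kernel of $\Phi$. Since $\RHom(G_y,\cO_x)\cong\RHom(\cO_y,F_x)$, we have
\begin{equation}\label{E:incidence}
x\in\supp G_y\iff(x,y)\in Z\iff y\in\supp F_x.
\end{equation}
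Using Lemma~\ref{L:dominant}, fix an irreducible component $Z_0\subset Z$ that dominates both factors, and write $\dim Z_0=n+d$. Our goal is to show that $d=0$.

The next lemma says that the family $\{G_y\}$ contains all small deformations of its members.

\begin{lem}\label{L:open}
Let $T$ be a smooth variety and $\cE\in\D(T\times X)$. Suppose that $\cE_{t_0}\cong G_y$ for some $t_0\in T$ and $y\in U'$. Then there are an open neighborhood $T^\circ$ of $t_0$ and a morphism $h:T^\circ\to U'$ with $\cE_t\cong G_{h(t)}$ for all $t\in T^\circ$. The analogous statement holds for the objects $F_x$.
\end{lem}

\begin{proof}
Apply $Q$ and $\Psi$ relative to $T$; these operations commute with derived restriction to points of $T$. The support of $Q(\cE)$ is closed and misses $\{t_0\}\times X$. Since $X$ is proper, it follows that $\cE_t\in\cC$ for $t$ near $t_0$.

The perfect complex $\Psi(\cE)$ restricts to $\cO_y$ over $t_0$. Over a neighborhood of $t_0$ it is therefore a sheaf that is flat over $T$, and its fibers have length one. Such a sheaf is a line bundle on the graph of a morphism $h$ to $X'$. After shrinking the neighborhood, $h$ takes values in $U'$, and $\cE_t\cong\Phi\Psi(\cE_t)\cong G_{h(t)}$. The argument is symmetric in $X$ and $X'$.
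\end{proof}

We will twice use the following standard fact. Because $X$ is of general type, there is a countable union of proper closed subsets of $X$ that contains every positive-dimensional subvariety not of general type. Indeed, a covering family of subvarieties can be cut down until its total space is generically finite over $X$. That total space is of general type, and so is its general fiber.

\subsection{The Albanese map}

\begin{lem}\label{L:albanese}
For every $y\in U'$, the support of $G_y$ lies in a single fiber of $a:X\to\Alb(X)$.
\end{lem}

\begin{proof}
We begin with a general observation. Let $E$ be a complex with connected support on a smooth projective variety, and suppose that $E\otimes\alpha\cong E$ for all $\alpha$ in a nonempty open subset of $\Pic^0$. Then $\supp E$ lies in one Albanese fiber.

To see this, note that such $\alpha$ form a subgroup, which must be all of $\Pic^0$. Let $\nu$ be the normalization of a curve in $\supp E$. The determinant argument from Lemma~\ref{L:key} gives an $r>0$ such that $\nu^*\alpha^{\otimes r}$ is trivial for all $\alpha$. Since $\Pic^0$ is divisible, $\nu^*$ vanishes on it, so the Albanese map contracts the curve. As this holds for every curve in the connected projective set $\supp E$, the observation follows.

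\medskip
\noindent\textit{Step 1: the objects $F_x$.}
Apply Lemma~\ref{L:open} to the family $F_x\otimes\alpha$ over $U\times\Pic^0(X')$. We obtain a morphism $\mu'$ from an open neighborhood of $U\times\{0\}$ to $U$, such that
\[
F_x\otimes\alpha\cong F_{\mu'(x,\alpha)}\qquad\text{and}\qquad\mu'(x,0)=x.
\]
The closure of the image of $\mu'(x,-)$ is a subvariety through $x$ that is dominated by an abelian variety. For very general $x$ it must be a point. Hence $\mu'$ is the first projection. By the observation, each $\supp F_x$ lies in one fiber of the Albanese map $a'$ of $X'$.

\medskip
\noindent\textit{Step 2: the objects $G_y$.}
In the same way we obtain a morphism $\mu$ from an open neighborhood of $U'\times\{0\}$ in $U'\times\Pic^0(X)$ to $U'$, with $G_y\otimes\alpha\cong G_{\mu(y,\alpha)}$. Since $G_y$ determines $y$, we have
\[
\mu(\mu(y,\alpha),\beta)=\mu(y,\alpha\otimes\beta)
\]
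wherever both sides are defined. So $\mu$ is a birational action of the abelian variety $\Pic^0(X)$ on $X'$.

For general $y$ there is an $x$ with $(x,y)\in Z_0$. Twisting by $\alpha$ does not change the support of $G_y$, so \eqref{E:incidence} shows that $y$ and $\mu(y,\alpha)$ both lie in $\supp F_x$. By Step~1, $a'(\mu(y,\alpha))=a'(y)$. The induced action on $\Alb(X')$ is therefore trivial.

The Nishi--Matsumura theorem \cite{Ma} states that if a connected algebraic group acts faithfully and birationally on a smooth projective variety, then the kernel of its action on the Albanese variety is affine. In our case the faithful quotient of $\Pic^0(X)$ is thus both affine and an abelian variety, so it is trivial. Hence $\mu$ is the first projection, and the observation applies to $G_y$.
\end{proof}

\subsection{Canonical forms}

Let $Z_0^\circ\subset Z_0$ be a dense open subset that meets no other component of $Z$, and on which both projections are smooth. For $(x,y)\in Z_0^\circ$, \eqref{E:incidence} gives
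\begin{equation}\label{E:dimensions}
\dim_x\supp G_y=d=\dim_y\supp F_x.
\end{equation}

\begin{lem}\label{L:bound}
We have $d\le\delta(X)$. Under hypothesis (B) we have $d=0$.
\end{lem}

\begin{proof}
Choose sections $s_0,\ldots,s_N$ of $\omega_X$ over $a^{-1}(V)$ such that the ratios $f_l=s_l/s_0$ generate $k_{\mathrm{can}}(X)$. Take a general point $(x,y)\in Z_0^\circ$ and write $G=G_y$. Then $a(x)\in V$, we have $s_0(x)\ne0$, and the fiber of $(f_1,\ldots,f_N)$ through $x$ has dimension $\delta(X)$ at $x$.

By Lemma~\ref{L:albanese}, all of $\supp G$ lies in $a^{-1}(V)$. Each $s_l$ therefore defines an element of
\[
\Hom(G,G\otimes\omega_X)\cong\Ext^n(G,G)^\vee\cong\bC.
\]
A section that acts as zero on $G$ annihilates the cohomology sheaves of $G$, and so vanishes at every point of $\supp G$. It follows that $s_0$ acts nontrivially, and that $s_l-c_ls_0$ vanishes on $\supp G$ for suitable constants $c_l$. Thus the $f_l$ are constant on $\supp G$ near $x$, and \eqref{E:dimensions} gives $d\le\delta(X)$.

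Now assume (B). The Serre functor of $\cC$ is $R(-\otimes\omega_X)[n]$, and that of $\cC'$ takes $\cO_y$ to $\cO_y[n]$. Equivalences commute with Serre functors, so $R(G\otimes\omega_X)\cong G$. The counit is then a morphism
\[
u:G\to G\otimes\omega_X
\]
through which every morphism from an object of $\cC$ to $G\otimes\omega_X$ factors. The cone of $u$ lies in $\cC^\perp$, so $u$ is an isomorphism over $U$.

Let $e$ be a nonzero section of $\omega_X\otimes H^{-1}$. Since $G\otimes H\in\cC$, multiplication by $e$ factors as $u\circ\theta$ for a morphism $\theta:G\otimes H\to G$. This is an isomorphism over $U_e=U\cap\{e\ne0\}$, and so is its iterate $\theta_m:G\otimes H^m\to G$. Choose $m$ such that $|H^m|$ defines a birational map, and consider the linear functional
\[
H^0(X,H^m)\to\End(G)=\bC,\qquad\sigma\mapsto\theta_m\circ\sigma.
\]
Every section in its kernel vanishes on $\supp G\cap U_e$. The birational map defined by $|H^m|$ is therefore constant on $\supp G$ near the general point $x$. Hence $d=0$.
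\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

By Lemma~\ref{L:bound}, either hypothesis gives $d\le1$. Suppose that $d=1$, and take a very general point $(x,y)\in Z_0^\circ$. By \eqref{E:dimensions}, $x$ lies on a one-dimensional irreducible component $C$ of $\supp G_y$. Since $x$ is very general in $X$, the normalization of $C$ has genus $g\ge2$.

Apply Lemma~\ref{L:key} to $G_y$ and $C$, and then apply Lemma~\ref{L:open} to the resulting family. We obtain a morphism $h:T^\circ\to U'$ from a variety of dimension $g$, with $h(t_0)=y$ and $\cE_t\cong G_{h(t)}$. The support of every $\cE_t$ contains $x$. By \eqref{E:incidence}, the image of $h$ is thus an irreducible subset of $\supp F_x$ containing $y$, and by \eqref{E:dimensions} it has dimension at most one. So every component of every nonempty fiber of $h$ has dimension at least $g-1\ge1$. But Lemma~\ref{L:key}(2) says that the generically finite morphism $j$ is constant on these fibers. This is a contradiction, and we conclude that $d=0$.

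Now let $(x,y)$ be any point of $Z_0^\circ$. Then $x$ is an isolated point of the connected set $\supp G_y$, so $\supp G_y=\{x\}$. A complex supported at one point, with only scalar endomorphisms and no negative self-extensions, is a shifted skyscraper sheaf \cite[Lem.~4.5]{Hu}. Thus $G_y\cong\cO_x[-k]$, and the integer $k$ is constant after shrinking $Z_0^\circ$.

It follows that on $Z_0^\circ$ each of $x$ and $y$ determines the other. Both projections of $Z_0^\circ$ are therefore injective and dominant, hence birational. So $Z_0^\circ$ is an open subset of the graph of a birational map $f$, and $\Psi(\cO_x)\cong\cO_{f(x)}[k]$. \qed

\section{Applications}

\subsection{Minimal models are complete invariants}

Let $\pi:X\to Y$ be a contraction of a smooth projective variety with $p_g(X)>0$. By a \emph{noncommutative minimal model} we mean any subcategory $\M_{X/Y}\subset\D(X)$ with the properties that \cite[\S2.1]{HL} derives from its conjectures:
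\begin{itemize}
\item it is admissible and contains an object with support $X$;
\item it is preserved by tensoring with pullbacks of perfect complexes on $Y$; and
\item it embeds in the derived category of every smooth projective variety that is birational to $X$ over $Y$.
\end{itemize}
We write $\M_X$ when $Y$ is a point.

\begin{cor}\label{C:complete}
Let $X$ be of general type with $p_g(X)>0$, and let $X'$ be a smooth projective variety with $\dim X'\le\dim X$.
\begin{enumerate}
\item Suppose that $\delta(X)\le1$ and that $\M_X$ exists. Then $\M_X$ embeds in $\D(X')$ if and only if $X'$ is birational to $X$.
\item Suppose that $\pi:X\to Y$ is a morphism to the canonical model, that $K_Y$ is Cartier, and that $\M_{X/Y}$ exists. If the abstract dg category $\M_{X/Y}$ embeds in $\D(X')$, then $X'$ is birational to $X$.
\end{enumerate}
\end{cor}

\begin{proof}
A noncommutative minimal model is not supported in $\Bs|K_X|$, so it is dense. Part (1) then follows from the definition and Theorem~\ref{T:main}(A). In (2), the line bundle $H=\pi^*\omega_Y$ is big and preserves $\M_{X/Y}$. The divisor $K_X-\pi^*K_Y$ is effective because $Y$ has canonical singularities. So Theorem~\ref{T:main}(B) applies.
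\end{proof}

\subsection{A Jordan--H\"older theorem for birational types}

The next statement involves no conjectures. Let $\mathfrak B_n$ be the set of birational classes of smooth projective $n$-folds of general type with $p_g>0$ and $\delta\le1$. Let $\Gamma_n$ be the abelian group generated by the equivalence classes of dg categories that embed admissibly in $\D(W)$ for some smooth projective variety $W$ of dimension at most $n$. The relations are $[\cC]=[\cA]+[\cB]$ whenever $\cC=\langle\cA,\cB\rangle$.

\begin{cor}\label{C:JH}
There is a surjective homomorphism $\beta:\Gamma_n\to\bZ[\mathfrak B_n]$ with the following property. For an admissible subcategory $\cA\subset\D(W)$ with $\dim W\le n$,
\[
\beta(\cA)=\begin{cases}[W]&\text{if $[W]\in\mathfrak B_n$ and $\cA$ is dense,}\\0&\text{otherwise.}\end{cases}
\]
In particular, the derived categories of representatives of the classes in $\mathfrak B_n$ are linearly independent in $\Gamma_n$.
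\end{cor}

\begin{proof}
Suppose that one embedding $\cA\subset\D(W)$ falls under the first case, and let $\cA\subset\D(W')$ be another embedding with $\dim W'\le n$. By Lemma~\ref{L:dominant} and Theorem~\ref{T:main}, the second embedding is dense and $W'$ is birational to $W$. So $\beta(\cA)$ depends only on the dg category $\cA$.

A decomposition of $\cA$ extends to one of $\D(W)$ by adjoining $\cA^\perp$. If $[W]\in\mathfrak B_n$, then \eqref{E:KO} shows that exactly one factor of $\cA$ is dense when $\cA$ is dense, and that none is dense otherwise. Hence $\beta$ respects the relations.
\end{proof}

\subsection{A converse to minimality}

Bondal and Orlov expected the derived category of a smooth minimal model to embed in that of every smooth birational model. When $|K_X|$ is base-point free, \cite[\S2.1]{HL} deduces this from its conjectures. For varieties of general type and positive genus, no other variety of the same dimension can receive such an embedding.

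\begin{cor}\label{C:converse}
Let $X$ be a smooth projective variety of general type with $p_g(X)>0$. If $\D(X)$ embeds in $\D(X')$ for a smooth projective variety $X'$ with $\dim X'\le\dim X$, then $X'$ is birational to $X$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{T:main}(B) with $\cC=\D(X)$ and $H=\omega_X$.
\end{proof}

\section{Example of surfaces}

Let $X$ be a surface of general type with $p_g(X)>0$. If $p_g(X)\ge2$ or $q(X)>0$, then $\delta(X)\le1$, so every dense factor of $\D(X)$ determines $\bC(X)$. When $p_g(X)=1$ and $q(X)=0$, hypothesis (B) still covers every dense factor that is linear over the canonical model, since that model is Gorenstein. Surfaces also illustrate the roles of the Key Lemma and of the remaining hypotheses.

\begin{ex}
Suppose that the moving part of $|K_X|$ is a pencil with base points. Resolve it minimally by $\pi:\widetilde X\to X$, obtaining a morphism $\varphi:\widetilde X\to\bP^1$. Some exceptional curve of $\pi$ dominates $\bP^1$. The dense subcategory $\pi^*\D(X)$ therefore contains $\cO_{\widetilde X}$ but not $\varphi^*\cO(1)$. So a dense factor need not be linear over the image of the canonical map, and one cannot treat the case $\delta(X)=1$ by base change to the generic fiber. Lemma~\ref{L:key} replaces that step.
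\end{ex}

\begin{ex}
Let $A$ be an abelian surface that is not isomorphic to its dual $\widehat A$. Then $p_g(A)=1$ and $\delta(A)=0$, and $\D(A)\cong\D(\widehat A)$ by Mukai's theorem \cite[Ch.~9]{Hu}. The two surfaces are not birational, so the assumption of general type is necessary in (A). The argument fails in Step~1 of Lemma~\ref{L:albanese}, where $\Pic^0(\widehat A)$ moves the points of $A$.

The bound on $\dim X'$ is also sharp, because $\D(X)$ embeds in $\D(X\times\bP^1)$.
\end{ex}

\end{document}
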